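\documentclass[graybox]{svmult}
\usepackage{amsmath,amssymb}

\begin{document}

\title*{Generalized symmetries of variable coefficient KdV-like equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{Generalized symmetries of all orders are studied for the nonlinear equations $u_t=A^r(t,x)u_r+A^{r-1}(t,x)u_{r-1}+H(t,x,u,\dots,u_{r-2})$, $r\geq3$. All of them are proved to be Lie symmetries if $r$ is even or if the nonlinearity does not involve $u_{r-2}$. For $r=3$, one non-Lie symmetry forces local point equivalence to one of four classical integrable equations. As a result, the known group classifications of variable coefficient KdV, Kawahara and Burgers--KdV equations of order at least three are extended to exhaustive classifications of generalized symmetries.}

\section{Introduction}

Waves in inhomogeneous media are often described by KdV, Kawahara or Kuramoto--Sivashinsky equations whose coefficients are functions. Lie symmetries of such models are well understood. For the class
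\begin{equation}\label{kdv}
u_t+uu_x+g(t)u_{xxx}+h(t)u=0,\qquad g\neq0,
\end{equation}
they were classified by Vaneeva~\cite{V} on the basis of~\cite{PV}. Opanasenko, Bihlo and Popovych~\cite{OBP} later solved the same problem for the general Burgers--KdV equations
\begin{equation}\label{bkdv}
u_t+C(t,x)uu_x=\sum_{k=0}^rA^k(t,x)u_k+B(t,x),\qquad CA^r\neq0,
\end{equation}
where $u_k=\partial^ku/\partial x^k$. The generalized Kawahara equations
\begin{equation}\label{kaw}
u_t+\alpha(t)f(u)u_x+\beta(t)u_3+\gamma(t)u_5=0,\qquad f_u\alpha\beta\gamma\neq0,
\end{equation}
are treated in the recent paper~\cite{VZMB}. These classifications concern point symmetries. They leave open whether there are further symmetries that depend on higher derivatives.

We study this question in a class that contains (\ref{kdv}), (\ref{kaw}) and all equations~(\ref{bkdv}) with $r\geq3$, namely
\begin{equation}\label{main}
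u_t=F:=A^r(t,x)u_r+A^{r-1}(t,x)u_{r-1}+H(t,x,u_0,\dots,u_{r-2}),\qquad r\geq3.
\end{equation}
Here $A^r\neq0$, and the smooth function $H$ is \emph{nonlinear}, i.e., it is not affine in $(u_0,\dots,u_{r-2})$ on any open set. Symmetries may have any order and any smooth dependence on $t$, $x$ and the $u_k$.

The main result is Theorem~\ref{T1}: if $r$ is even, or if $H_{u_{r-2}}$ depends on $(t,x)$ only, then every generalized symmetry is a Lie symmetry. For each $r$ this restriction on the derivatives entering the nonlinearity is sharp. Theorem~\ref{T2} settles the case $r=3$ with arbitrary $H$. Together they give all generalized symmetries in the three classes above.

The absence of non-Lie symmetries was proved earlier for particular equations. The closest such result is that of Va\v s\'\i\v cek~\cite{Vas} on~(\ref{kaw}) with constant coefficients; see also~\cite{SV}. For arbitrary order, Sanders and Wang~\cite{SW} classified the homogeneous polynomial equations with a higher symmetry, and Chen~\cite{Chen} extended part of their analysis to nonhomogeneous power series. In those two papers neither the equation nor the symmetry depends on $t$ or $x$. We use the theorem of~\cite{SW} after extracting from~(\ref{main}) a homogeneous leading part with constant coefficients.

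The list in Theorem~\ref{T2} is classical. It goes back to Fokas~\cite{F} in the autonomous case. G\"urses and Karasu~\cite{GK} showed that nonautonomous equations with infinitely many symmetries add nothing to it; see also~\cite{Bilge}. What we prove for $r=3$ is that a single non-Lie symmetry, of any order, is enough. This stronger form is the one needed to determine symmetry algebras.

\section{Equivalence transformations}

All functions are real and smooth, and domains are products of intervals. The \emph{order} of a function $K(t,x,u_0,u_1,\dots)$ is the largest $k$ with $K_{u_k}\not\equiv0$. We write $D$ for the total $x$-derivative and put
\[
K_*=\sum_kK_{u_k}D^k,\qquad D_K=\sum_k(D^kK)\partial_{u_k},\qquad D_t=\partial_t+D_F.
\]
A \emph{generalized symmetry} of~(\ref{main}) is a function $G$ with $D_tG=F_*G$~\cite{O}. It is a \emph{Lie symmetry} if $G=\eta-\tau F-\xi u_1$ for a point vector field $\tau\partial_t+\xi\partial_x+\eta\partial_u$.

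Class~(\ref{main}) is preserved by the transformations
\begin{equation}\label{eqv}
\tilde t=T(t),\quad \tilde x=X(t,x),\quad \tilde u=\theta(t,x)u+\varphi(t,x),\qquad T_tX_x\theta\neq0.
\end{equation}
They send a symmetry $G$ of order $m$ to $\theta G$ and multiply its leading coefficient $G_{u_m}$ by $X_x^m$.

Let $r=3$. The change $\tilde x=\int(A^3)^{-1/3}dx$ gives $A^3=1$, and then $\tilde u=u\exp(\frac13\int A^2dx)$ gives $A^2=0$. It therefore suffices to consider
\begin{equation}\label{third}
u_t=u_3+H(t,x,u,u_1).
\end{equation}
This form is preserved by~(\ref{eqv}) with $X=T_t^{1/3}x+\chi(t)$ and $\theta=\theta(t)$. For $T=t$ we obtain
\begin{equation}\label{eqv3}
\tilde x=x+\chi(t),\quad \tilde u=\theta(t)u+\varphi(t,x),\quad
\tilde H=\theta H+\theta_tu+\varphi_t-\varphi_{xxx}-\chi_t\tilde u_1 .
\end{equation}
These transformations leave leading coefficients of symmetries unchanged.

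For class~(\ref{kdv}) we will need the following criterion.

\begin{proposition}[\cite{PV,V}]\label{crit}
An equation~(\ref{kdv}) is point equivalent to the KdV equation if and only if $g=(cT+d)T_t$ for some constants $c$ and $d$, where $T=\int e^{-\int h\,dt}dt$.
\end{proposition}

\section{Generalized symmetries}

We use the symbolic method~\cite{MNW,SW}. The \emph{weight} of a monomial $v_{k_1}\cdots v_{k_n}$ is $k_1+\dots+k_n$. A homogeneous polynomial $A$ of degree $n$ in $v_0,v_1,\dots$ has the symmetric \emph{symbol}
\[
\hat A=\sum_{k_1,\dots,k_n}\frac{\partial^nA}{\partial v_{k_1}\cdots\partial v_{k_n}}\,\xi_1^{k_1}\cdots\xi_n^{k_n}.
\]
Put $Dv_k=v_{k+1}$ and $[A,B]=\sum_k(B_{v_k}D^kA-A_{v_k}D^kB)$. If $A$ has constant coefficients, the symbol of $[A,v_k]$ is $P_k\hat A$, where
\[
P_k(\xi_1,\dots,\xi_n)=(\xi_1+\dots+\xi_n)^k-\xi_1^k-\dots-\xi_n^k.
\]
For $n,k\geq2$ the degree of $P_k$ in $\xi_1$ is $k-1$. We rely on two known results, both surveyed in~\cite{MNW}.

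\begin{proposition}[Beukers; see \cite{B,SW}]\label{gcd}
Let $k,l\geq2$ and $k\neq l$. The greatest common divisor of $P_k$ and $P_l$ in $n$ variables is as follows.

If $kl$ is even, it is $\xi_1\xi_2$ for $n=2$ and $1$ for $n\geq3$.

If $kl$ is odd, it is $\xi_1\xi_2(\xi_1+\xi_2)(\xi_1^2+\xi_1\xi_2+\xi_2^2)^\kappa$ for $n=2$, $(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)$ for $n=3$, and $1$ for $n\geq4$. Here $\kappa\in\{0,1,2\}$, and $\kappa=2$ only if $k\equiv l\equiv1\pmod6$.
\end{proposition}

\begin{proposition}[\cite{SW}]\label{ten}
Let $\lambda>0$ and $r\geq2$. Let $A=v_r+\cdots$ be a nonlinear polynomial with constant coefficients whose monomials of degree $n$ have weight $r-(n-1)\lambda$. Suppose that $A$ commutes with a polynomial $v_m+\cdots$ of the same kind, with the same $\lambda$, where $m\geq2$ and $m\neq r$. Then, after a complex rescaling of $v$, $A$ commutes with one of
\begin{gather*}
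v_2+vv_1,\qquad v_3+vv_1,\qquad v_3+v_1^2,\qquad v_3+v^2v_1,\\
v_3+3v^2v_2+9vv_1^2+3v^4v_1,\\
v_5+5vv_3+5v_1v_2+5v^2v_1,\qquad v_5+5v_1v_3+\tfrac53v_1^3,\\
v_5+10vv_3+25v_1v_2+20v^2v_1,\qquad v_5+10v_1v_3+\tfrac{15}2v_2^2+\tfrac{20}3v_1^3,\\
v_5+5v_1v_3+5v_2^2-5v^2v_3-20vv_1v_2-5v_1^3+5v^4v_1.
\end{gather*}
\end{proposition}

A function $G=\tau(t)F+K$ is a symmetry of~(\ref{main}) if and only if
\begin{equation}\label{det}
K_t+K_*F-F_*K+(\tau F)_t=0.
\end{equation}
Linearization of this identity gives the operator relation
\begin{equation}\label{lin}
D_t(K_*)-[F_*,K_*]=D_K(F_*)-(\tau F_*)_t,
\end{equation}
in which $D_K(F_*)$ has order at most $r-2$. In this section we write $a=A^r$.

\begin{lemma}\label{L1}
Every symmetry of~(\ref{main}) has the form $G=\tau(t)F+K$, where the order $m$ of $K$ differs from $r$. If $m\leq1$, then $G$ is a Lie symmetry.
\end{lemma}

\begin{proof}
If the order of $G$ exceeds $r$, take $\tau=0$. Otherwise apply~(\ref{lin}) with $K=G$ and $\tau=0$. The coefficient of $D^{2r-1}$ gives $D(G_{u_r}/a)=0$, so we can take $\tau=G_{u_r}/a$.

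Let $m\leq1$. The coefficient of $D^r$ in~(\ref{lin}) gives $raDK_{u_1}-a_xK_{u_1}=(\tau a)_t$. Since $D$ raises the order of any function involving some $u_k$, the function $K_{u_1}$ depends on $(t,x)$ only. The coefficient of $D^{r-1}$ now shows that $DK_u$, and hence $K_u$, depends on $(t,x)$ only. Thus $K$ is affine in $(u,u_1)$. \qed
\end{proof}

\begin{lemma}\label{L2}
Let $\tau(t)F+K$ be a symmetry of~(\ref{main}), where $K$ has order $m\geq2$, $m\neq r$, and $b=K_{u_m}$ vanishes nowhere. Then $r$ and $m$ are odd, and $H_{u_{r-2}}$ is not a function of $(t,x)$ alone.
\end{lemma}

\begin{proof}
\emph{Step 1: leading terms.} Replace $u_k$ by $u_k+v_k$. Let $F_n$ and $K_n$ be the Taylor components of $F$ and $K$ of degree $n$ in the $v_k$; their coefficients are functions of $t,x,u_0,u_1,\dots$. The component of degree $n$ of~(\ref{det}) is
\begin{equation}\label{tay}
\sum_{i+j=n+1,\ i,j\geq1}[F_i,K_j]=D_KF_n-D_tK_n-(\tau F_n)_t,
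\end{equation}
where $D_K$ and $D_t$ act on the coefficients only.

Let $d_n$ and $e_n$ be the largest weights occurring in $F_n$ and $K_n$, with the value $-\infty$ for a zero component. Then $d_1=r$, $e_1=m$ and $d_2\geq0$. The weights in $[F_i,K_j]$ are at most $d_i+e_j$, and terms in which $D$ acts on a coefficient have smaller weight. The weights on the right of~(\ref{tay}) are at most $\max(d_n,e_n)$. Hence the terms of highest possible weight obey the same relations as for constant coefficients, separately at each point $(t,x,u_0,u_1,\dots)$.

For $n\geq2$ put
\[
N_n=\max(d_n+m,\,e_n+r),\qquad M_n=\max\{d_i+e_j:\ i+j=n+1,\ i,j\geq2\},
\]
with $M_2=-\infty$. Call $n$ \emph{dominant} if $N_n>M_n$. For dominant $n$, the terms of weight $N_n$ in~(\ref{tay}) give
\begin{equation}\label{dom}
aP_r\hat K_n=bP_m\hat F_n,\qquad d_n+m=e_n+r,
\end{equation}
where the hats denote symbols of the parts of highest weight. So $P_r/\gcd(P_r,P_m)$ divides $\hat F_n$, which is nonzero at some point. The degree of $\hat F_n$ in $\xi_1$ is at most $r-2$. By Proposition~\ref{gcd}, no $n\geq4$ is dominant, and $n=3$ is not dominant if $rm$ is even.

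The index $n=2$ is always dominant. In the rest of this step and in Steps 2 and 3 we work at a point where $\hat F_2\neq0$. If $n=3$ is not dominant, the terms of weight $M_3=d_2+e_2$ give
\[
aP_r\hat K_3-bP_m\hat F_3=\sum_{\rm cyc}\bigl(\hat K_2(\xi_1+\xi_2,\xi_3)\hat F_2(\xi_1,\xi_2)-\hat F_2(\xi_1+\xi_2,\xi_3)\hat K_2(\xi_1,\xi_2)\bigr).
\]
Here $\hat K_3$ and $\hat F_3$ are the possibly zero symbols of the parts of weights $M_3-r$ and $M_3-m$. Using~(\ref{dom}) for $n=2$ and the identity
\begin{equation}\label{add}
P_k(\xi_1,\xi_2,\xi_3)=P_k(\xi_1,\xi_2)+P_k(\xi_1+\xi_2,\xi_3),
\end{equation}
we rewrite this as
\begin{equation}\label{cub}
aP_r\,(a\hat K_3-Z)=bP_m\,(a\hat F_3-Y),
\end{equation}
where $P_r$ and $P_m$ have three arguments and
\[
Y=\sum_{\rm cyc}\frac{\hat F_2(\xi_1,\xi_2)\hat F_2(\xi_1+\xi_2,\xi_3)}{P_r(\xi_1,\xi_2)},\qquad
Z=\sum_{\rm cyc}\frac{\hat F_2(\xi_1,\xi_2)\hat K_2(\xi_1+\xi_2,\xi_3)}{P_r(\xi_1,\xi_2)}.
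\]
The expression $a\hat F_3-Y$ plays the role of the four-wave amplitude of Zakharov and Schulman~\cite{ZS}.

\emph{Step 2: $rm$ is odd.} Suppose that $rm$ is even. Then $P_r/(\xi_1\xi_2)$ divides $\hat F_2$. The quotient is symmetric and free of $\xi_1$, so it is a constant $c\neq0$. Therefore $\xi_1\xi_2\xi_3Z$ and
\[
\xi_1\xi_2\xi_3Y=c\sum_{\rm cyc}\xi_3\hat F_2(\xi_1+\xi_2,\xi_3)
\]
are polynomials. In three variables $P_r$ and $P_m$ are coprime, so~(\ref{cub}) shows that $P_r$ divides $\xi_1\xi_2\xi_3(a\hat F_3-Y)$. At $(1,0,0)$ the first polynomial vanishes, while the second equals $-c\hat F_2(0,1)=-rc^2$. This is a contradiction.

Thus $r$ and $m$ are odd. We now assume that $H_{u_{r-2}}$ depends on $(t,x)$ only and derive another contradiction. Under this assumption the components $F_n$, $n\geq2$, involve only $v_0,\dots,v_{r-3}$. In particular, if $n=3$ is dominant, then $\hat F_3$ is proportional to $P_r/\gcd(P_r,P_m)$, and so $d_3=r-3$.

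\emph{Step 3: $d_2<r$ and $d_3<r$.} In two variables, $P_r/\gcd(P_r,P_m)$ has degree $r-3-2\kappa$, both in total and in $\xi_1$. The quotient of $\hat F_2$ by it is symmetric and homogeneous, of degree at most $2\kappa$ in each variable.

Suppose that $d_2\geq r$. Then $\kappa=2$, $r\equiv1\pmod6$, and the quotient is proportional to $\xi_1^3\xi_2^3(\xi_1+\xi_2)$ or to $\xi_1^4\xi_2^4$. The number $\omega=e^{2\pi i/3}$ is exactly a double root of $P_r(1,\xi)$, because the second derivative there is $r(r-1)$. Hence $\hat F_2(1,\omega)\neq0$. Moreover $M_3=2d_2+m-r\geq m+r$, so $n=3$ is not dominant and~(\ref{cub}) holds.

Write $P_r(\xi_1,\xi_2,\xi_3)=(\xi_1+\xi_3)Q$. The polynomial $Q(1,\xi_2,-1)=r(\xi_2^{r-1}-1)$ has the simple root $\omega$. By the implicit function theorem, $P_r$ vanishes on an analytic curve
\[
\xi_1=1,\qquad \xi_2=\omega+O(\epsilon),\qquad \xi_3=-1+\epsilon .
\]
By Proposition~\ref{gcd}, $P_r$ and $P_m$ have only finitely many common projective zeros off the lines $\xi_i+\xi_j=0$. So $P_m\neq0$ on the curve for small $\epsilon\neq0$. Along the curve,
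\begin{gather*}
P_r(\xi_1,\xi_2)=O(\epsilon^2),\qquad P_r(\xi_1,\xi_3)=-r\epsilon+O(\epsilon^2),\\
P_r(\xi_2,\xi_3)\to(\omega-1)^r-(\omega-1)\neq0 .
\end{gather*}
The first function is not identically zero. Otherwise $\xi_2\equiv\omega$, and~(\ref{add}) would give $P_r(1+\omega,\xi_3)\equiv0$. Its numerator in $Y$ tends to
\[
\hat F_2(1,\omega)\hat F_2(-\omega^2,-1)=(-\omega^2)^{d_2}\hat F_2(1,\omega)^2\neq0 .
\]
Thus one term of $Y$ has a pole of order at least two at $\epsilon=0$, and the others have at most simple poles. But~(\ref{cub}) gives $Y=a\hat F_3$ on the curve, and this is bounded. Hence $d_2<r$.

Finally, either $d_3=r-3$, or $n=3$ is not dominant and $d_3\leq M_3-m=2d_2-r<r$.

\emph{Step 4: freezing the coefficients.} Put $\lambda=\min\{r-d_2,\,(r-d_3)/2\}>0$. We claim that
\begin{equation}\label{bound}
d_n\leq r-(n-1)\lambda,\qquad e_n\leq m-(n-1)\lambda\qquad(n\geq1).
\end{equation}
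We argue by induction on $n$; compare~\cite{Chen} for estimates of this kind in the autonomous case. The case $n=1$ is clear. If $n$ is dominant, then $n\leq3$, and (\ref{bound}) follows from the choice of $\lambda$ and~(\ref{dom}). Otherwise $N_n\leq M_n\leq r+m-(n-1)\lambda$ by the induction hypothesis.

Keep in each $F_n$ and $K_n$ only the monomials whose weights equal the bounds in~(\ref{bound}). Some monomial of $F_2$ or $F_3$ is kept. Evaluate all coefficients at a point where its coefficient is nonzero, and sum over $n$. Since $\lambda>0$, the sums are finite. We obtain polynomials $\bar F=av_r+\cdots$ and $\bar K=bv_m+\cdots$ with constant coefficients, and $\bar F$ is nonlinear. The terms of weight $r+m-(n-1)\lambda$ in~(\ref{tay}), for all $n$, say that $[\bar F,\bar K]=0$.

By Proposition~\ref{ten}, after rescaling, $\bar F$ commutes with one of the ten listed polynomials $E=v_j+\cdots$. Let $E_n$ be the nonlinear component of $E$ of lowest degree. In each case $n\in\{2,3\}$, and $E_n$ involves $v_{j-2}$ or $v_{j-1}$. The quadratic terms of $[\bar F,E]=0$ show that $\bar F_2=0$ if $E_2=0$. For either value of $n$ we therefore have
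\[
P_j\hat{\bar F}_n=aP_r\hat E_n .
\]
So the degree of $\hat{\bar F}_n$ in $\xi_1$ is at least $(r-j)+(j-2)=r-2$. This is impossible, because $\bar F_n$ involves only $v_0,\dots,v_{r-3}$. \qed
\end{proof}

For a non-Lie symmetry, Lemma~\ref{L1} gives $m\geq2$ and $m\neq r$. Lemma~\ref{L2} then applies on a subdomain where $K_{u_m}\neq0$. We have proved the main result.

\begin{theorem}\label{T1}
Suppose that $r$ is even or that $H_{u_{r-2}}$ depends on $(t,x)$ only. Then every generalized symmetry of the nonlinear equation~(\ref{main}) is a Lie symmetry.
\end{theorem}

The theorem allows an arbitrary nonlinearity in $u_0,\dots,u_s$, where $s=r-2$ for even $r$ and $s=r-3$ for odd $r$. Neither value can be increased. Counterexamples are the Burgers flow $u_t=D(D+u)^{r-1}u$ for even $r$ and the KdV flow of order $r$ for odd $r$.

\section{Third-order equations}

Let an equation~(\ref{third}) have a non-Lie symmetry $G$. In this section we shrink the domain, finitely many times, so that each function distinguishing the cases either vanishes identically or has no zeros.

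By Lemmas~\ref{L1} and~\ref{L2}, the order $m$ of $G$ is odd and $m\geq5$. We use~(\ref{lin}) with $K=G$ and $\tau=0$. The coefficient of $D^{m+2}$ shows that $G_{u_m}$ depends on $t$ only. A transformation preserving~(\ref{third}), with $T_t=G_{u_m}^{-3/m}$, makes $G_{u_m}=1$. From now on we use only transformations~(\ref{eqv3}).

Write $\varrho\sim\varrho'$ if $\varrho-\varrho'\in\operatorname{Im}D$, and call $\varrho$ \emph{conserved} if $D_t\varrho\sim0$. Every function of $(t,x)$ belongs to $\operatorname{Im}D$. Put $p=H_{u_1}$, $q=H_u$ and $L=F_*=D^3+pD+q$. The next lemma adapts the canonical densities of~\cite{MSS} to a single time-dependent symmetry. When $m=5$, its third condition is weaker than conservation of~$\rho$.

\begin{lemma}\label{L3}
There are functions $s_1(t)$ and $s_2(t)$ with the following properties.

(i) The function $p$ is conserved, say $D_tp=D\sigma$.

(ii) The function $3q+s_2p$ is conserved.

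(iii) For $\rho=\sigma+s_1p+2s_2q$, the function $D_t\rho$ is conserved. If $p\sim0$, then $\rho$ itself is conserved.
\end{lemma}

\begin{proof}
The map $\nabla=D_t-[L,\cdot\,]$ is a derivation of the algebra of formal pseudodifferential series, and $\nabla G_*=D_G(p)D+D_G(q)$. By the Leibniz rule,
\[
\nabla G_*^{1/m}=\tfrac1mD_G(p)D^{2-m}+\cdots,\qquad \nabla G_*^{3/m}=\tfrac3mD_G(p)D^{4-m}+\cdots.
\]
Write $G_*^{3/m}=L+\sum_{i\leq2}s_iD^i$. The coefficients of $D^4$ and $D^3$ in the second relation give $Ds_2=Ds_1=0$. Those of $D^2$, $D$ and $1$ give
\begin{gather*}
3Ds_0=2s_2Dp+(s_2)_t,\\
D_tp+(s_1)_t=D(3s_{-1}+s_2Dp-s_1p-2s_2q),\\
D_t(q+s_0)\sim pDs_0 .
\end{gather*}
The middle equation proves (i) and shows that $\rho\sim3s_{-1}$. The first gives $3s_0\sim2s_2p$ and $3pDs_0\sim(s_2)_tp\sim D_t(s_2p)$, so the last yields (ii).

The coefficient of $D^{-1}$ in a commutator is a total derivative~\cite{MSS}. Hence $D_t\rho\sim0$ for $m>5$, and $D_t\rho\sim\frac95D_Gp$ for $m=5$. Since $D_G$ commutes with $D$ and $D_t$, (iii) follows. \qed
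\end{proof}

Let $\varrho$ be conserved and of order at most $n$, where $n\geq1$. Its variational derivative $\Lambda$ satisfies $D_t\Lambda=D^3\Lambda+D(p\Lambda)-q\Lambda$. Differentiation with respect to $u_{2n+2}$ gives $D\Lambda_{u_{2n}}=0$, that is,
\begin{equation}\label{top}
D\varrho_{u_nu_n}=0 .
\end{equation}
For $\varrho=p$ this means that
\[
H=\alpha(t)u_1^3+\beta(t,x,u)u_1^2+f(t,x,u)u_1+k(t,x,u).
\]
For $\varrho=\frac12\mu(t)u_1^2+V(t,x,u)$, integration by parts gives $D_t\varrho\sim\sum_{i=0}^4W_iu_1^i$, where
\begin{equation}\label{W}
\begin{gathered}
3W_4=\mu\beta_u,\qquad 6W_3=\mu(2\beta_x+3f_u)+3V_{uuu}+6\alpha V_u,\\
2W_2=\mu_t+\mu(f_x+2k_u)+3V_{uux}+2\beta V_u,\\
W_1=\mu k_x+fV_u,\qquad W_0=V_t-V_{xxx}+kV_u .
\end{gathered}
\end{equation}
Thus $\varrho$ is conserved if and only if $W_4=W_3=W_2=0$ and
\begin{equation}\label{last}
(V_t-V_{xxx}+kV_u)_u=(\mu k_x+fV_u)_x .
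\end{equation}
Two branches of the classification end with the same calculation, which we do first.

\begin{lemma}\label{L4}
Let $c\neq0$ be a constant and $\gamma=\gamma(t,x)$. Suppose that either

(a) $H=(cu^2+\gamma)u_1+\frac12\gamma_xu$, or

(b) $H=\frac13cu_1^3+\gamma u_1+k$, where $k=-\frac12\gamma_xu+\eta(t,x)$ and $k_{xx}=0$.

\noindent Then $\gamma_x=0$, and in case (b) also $\eta_x=0$.
\end{lemma}

\begin{proof}
In case (a) put $w=u$ and $\psi=\Psi=0$. In case (b) put $w=u_1$, $\psi=k_x$ and $\Psi=-\frac14\gamma_{xx}u^2+\eta_xu$. Write $w_i=D^iw$. In both cases $p=cw^2+\gamma$, $q\sim0$, $D\Psi=\psi w$, $\psi w_2\sim0$, and
\begin{equation}\label{w}
D_tw=w_3+(cw^2+\gamma)w_1+\tfrac12\gamma_xw+\psi .
\end{equation}
It follows that $D_t(\frac12w^2)=D(ww_2-\frac12w_1^2+\frac14cw^4+\frac12\gamma w^2+\Psi)$. Hence
\[
\rho/(2c)\sim-\tfrac32w_1^2+\tfrac14cw^4+\tfrac12(\gamma+s_1)w^2+\Psi .
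\]
Modulo $\operatorname{Im}D$ and terms of the form $\zeta(t,x)w^2$, we have
\begin{gather*}
D_t\bigl(-\tfrac32w_1^2+\tfrac14cw^4\bigr)\equiv-3\gamma_xw_1^2+\tfrac14c\gamma_xw^4+c\psi w^3,\\
D_t\bigl(\tfrac12(\gamma+s_1)w^2\bigr)\equiv\tfrac32\gamma_xw_1^2-\tfrac14c\gamma_xw^4-\gamma_x\Psi,\\
D_t\Psi\equiv\tfrac13c\psi w^3+\Psi_t-\gamma_x\Psi+\psi k .
\end{gather*}
By Lemma~\ref{L3}(iii), the function
\[
\varrho=-\tfrac32\gamma_xw_1^2+\tfrac43c\psi w^3+\zeta(t,x)w^2+(\Psi_t-2\gamma_x\Psi+\psi k)
\]
is conserved for some $\zeta$. Relation~(\ref{top}) gives $\gamma_{xx}=0$, so $\psi=\psi(t)$. The expression in parentheses vanishes in case (a). In case (b) it is now affine in $u$, and so equivalent to $z(t,x)w$ for some $z$.

We can therefore apply~(\ref{W}) to equation~(\ref{w}), with $\mu=-3\gamma_x$. This gives $W_3=c(4\psi-3\gamma_xw)$. A total derivative is affine in its highest derivative, so $W_3=0$. Hence $\gamma_x=\psi=0$. \qed
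\end{proof}

Three cases have to be considered.

\medskip
\noindent\textbf{1.} Let $\alpha\neq0$. Scaling $u$, we set $\alpha=-\varepsilon/8$ with $\varepsilon=\pm1$. For $p$ we have $\mu=6\alpha$, so $W_4=0$ gives $\beta_u=0$. A shift of $u$ then makes $\beta=0$, and $V=f$. The equations $W_3=W_2=0$ give
\[
f=\gamma(t,x)+\phi(t,x,u),\qquad \phi_{uu}=\varepsilon\phi,\qquad k_u=\tfrac32\phi_x-\tfrac12\gamma_x .
\]
Hence $q\sim k_u-f_x\sim\frac12\phi_x$. For $3q+s_2p$ the equation $W_3=0$ reduces to $\phi_{xu}=0$, so $\phi_x=0$ and $k=-\frac12\gamma_xu+\eta(t,x)$. Equation~(\ref{last}) for $p$ becomes
\[
\phi_{tu}-\tfrac32\gamma_x\phi_u+\varepsilon k\phi=6\alpha k_{xx}.
\]

If $\phi=0$, then $k_{xx}=0$, and Lemma~\ref{L4}(b) gives $\gamma_x=\eta_x=0$. If $\phi\neq0$, then $u\phi$, $u$, $1$ and two basic solutions of $y_{uu}=\varepsilon y$ are linearly independent functions of $u$. Splitting gives $\gamma_x=0$ and $\phi_{tu}+\varepsilon\eta\phi=0$, whence $\eta_x=0$ and $\phi_t+\eta\phi_u=0$.

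In both subcases the change $\tilde x=x+\int\gamma\,dt$, $\tilde u=u-\int\eta\,dt$ brings $H$ to the form $-\frac18\varepsilon u_1^3+\phi(u)u_1$.

\medskip
\noindent\textbf{2.} Let $\alpha=0$ and $\beta\neq0$. For $3q+s_2p$ we have $\mu=6\beta_u$, so~(\ref{top}) and $W_4=0$ give $\beta_u=0$. Thus $p$ and $3q+s_2p$ are equivalent to conserved functions $V(t,x,u)$. Any such function satisfies $V_{uuu}=0$ and $3V_{uux}+2\beta V_u=0$. Differentiating the second equation gives $V_{uu}=0$, and then $V_u=0$. Therefore $p\sim0$ and $q\sim0$.

After a shift of $u$ we have $p=2D(\beta u)$. By Lemma~\ref{L3}(iii), the function $\frac12\rho\sim D_t(\beta u)\sim\beta^2u_1^2+V(t,x,u)$ is conserved. Then~(\ref{top}) gives $\beta_x=0$, and we scale $\beta$ to $1$. Now $f=0$, $k_{uu}=0$ and $\frac12\rho\sim u_1^2+k$. For this function $W_2=0$ gives $k_u=0$, and~(\ref{last}) gives $k_{xx}=0$.

Thus $k=k^1(t)x+k^0(t)$. Choose $l^1(t)$ and $l^0(t)$ with $l^1_t=k^1$ and $l^0_t=k^0+(l^1)^2$. The change $\tilde x=x+2\int l^1dt$, $\tilde u=u-l^1x-l^0$ brings $H$ to $u_1^2$.

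\medskip
\noindent\textbf{3.} Let $\alpha=\beta=0$. Then $p=f$, and $f_u\neq0$ by Theorem~\ref{T1}. The conserved functions $f$ and $3(k_u-f_x)+s_2f$ both satisfy $V_{uuu}=V_{uux}=0$. In particular, $k$ is polynomial in $u$.

If $f_{uu}\neq0$, a scaling and a shift give $f=\varepsilon u^2+\gamma(t,x)$ with $\varepsilon=\pm1$. Equation~(\ref{last}) for $f$ reads $(uk)_u=\gamma_xu$, so $k=\frac12\gamma_xu$. By Lemma~\ref{L4}(a), $\gamma_x=0$. The change $\tilde x=x+\int\gamma\,dt$ brings $H$ to $\varepsilon u^2u_1$.

If $f_{uu}=0$, a shift gives $f=z(t,x)u$ with $z\neq0$. For $V=y(t,x)u$, equation~(\ref{last}) reads
\begin{equation}\label{y}
y_t-y_{xxx}+yk_u=(zy)_xu .
\end{equation}
Taking $y=z$, we obtain $zk=zz_xu^2+(z_{xxx}-z_t)u+B(t,x)$ and $q\sim z_xu$. By Lemma~\ref{L3}(ii) we may also take $y=3z_x+s_2z$. The coefficient of $u$ in~(\ref{y}) then gives $(y/z)_x=0$, so $\nu=z_x/z$ depends on $t$ only. Consequently $q\sim\nu p$ and
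\[
D_tp=D^3p-3\nu D^2p+3\nu^2Dp+pDp+B .
\]
It follows that $\rho\sim\frac12p^2+e(t)p$ for some function $e$, and
\[
D_t\rho\sim3\nu(Dp)^2+(B+e_t)p .
\]
This function is conserved, so~(\ref{top}) gives $(\nu z^2)_x=2\nu^2z^2=0$. Thus $\nu=0$, and we scale $z$ to $1$, which gives $H=uu_1+B$. Equation~(\ref{y}) with $y=B+e_t$ yields $B_x=0$. With $l=\int B\,dt$, the change $\tilde x=x+\int l\,dt$, $\tilde u=u-l$ brings $H$ to $uu_1$.

\medskip
Each of the resulting equations is known to have infinitely many higher symmetries~\cite{F,MSS}. We arrive at the following statement.

\begin{theorem}\label{T2}
If a nonlinear equation~(\ref{main}) with $r=3$ has a non-Lie generalized symmetry, then on some subdomain a transformation~(\ref{eqv}) maps it to the KdV, modified KdV, potential KdV or Calogero--Degasperis--Fokas equation,
\begin{gather*}
u_t=u_3+uu_1,\qquad u_t=u_3+\varepsilon u^2u_1,\qquad u_t=u_3+u_1^2,\\
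u_t=u_3-\tfrac18\varepsilon u_1^3+\phi(u)u_1,\quad \phi_{uu}=\varepsilon\phi .
\end{gather*}
Here $\varepsilon=\pm1$, and $\phi=0$ is allowed. Conversely, every equation equivalent to one of these has symmetries of arbitrarily high order.
\end{theorem}

\section{Generation of classification lists}

Theorem~\ref{T1} covers class~(\ref{kaw}) and class~(\ref{bkdv}) with $r\geq4$. For $r=3$, the right-hand side of an equation~(\ref{bkdv}), solved for $u_t$, is quadratic and has no term with $u_1^2$. Transformations~(\ref{eqv}) preserve these properties, and only the first equation of Theorem~\ref{T2} has both of them.

\begin{corollary}\label{C1}
All generalized symmetries of equations~(\ref{kaw}), and of equations~(\ref{bkdv}) with $r\geq4$, are Lie symmetries. The same holds for~(\ref{bkdv}) with $r=3$ unless the equation is point equivalent to the KdV equation on some subdomain. With this one exception, the algebras listed in~\cite{VZMB}, and in~\cite{OBP} for $r\geq3$, are the entire algebras of generalized symmetries.
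\end{corollary}

The exceptional algebra is known~\cite[Chap.~4]{KV}. The generalized symmetries of $u_t+uu_x+u_{xxx}=0$ are spanned by its four Lie symmetries and the polynomials
\[
R_j(u,u_1,\dots,u_{2j+1})=(3D^2+2u+u_1D^{-1})^ju_1,\qquad j\geq2 .
\]
Let $g=ST_t$ with $S=cT+d$, as in Proposition~\ref{crit}. Then the transformation
\[
\tilde t=\int T_tS^{-2}dt,\qquad \tilde x=x/S,\qquad \tilde u=U:=Su/T_t-cx
\]
maps~(\ref{kdv}) to this KdV equation. Pulling the $R_j$ back completes the description of class~(\ref{kdv}).

\begin{corollary}
If $g=(cT+d)T_t$, then the generalized symmetries of~(\ref{kdv}) are spanned by its four Lie symmetries and
\[
T_tS^{-1}R_j\bigl(U,\,SDU,\,\dots,\,S^{2j+1}D^{2j+1}U\bigr),\qquad j\geq2 .
\]
If $g$ has this form on no interval, then all generalized symmetries of~(\ref{kdv}) are Lie symmetries, and their algebra has dimension two or three.
\end{corollary}

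Table~\ref{tab} gives the resulting local classification up to point equivalence, in the gauge $h=0$. Its Lie symmetry operators are those of~\cite{PV,V}.

\begin{table}
\caption{Generalized symmetries of the class $u_t+uu_x+g(t)u_{xxx}=0$}\label{tab}
\begin{tabular}{c@{\quad}c@{\quad}l}
\hline\noalign{\smallskip}
N&$g(t)$&Basis elements in addition to $\partial_x$ and $t\partial_x+\partial_u$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
0&generic&none\\[0.5ex]
1&$t^n$&$3t\partial_t+(n+1)x\partial_x+(n-2)u\partial_u$\\[0.5ex]
2&$e^t$&$3\partial_t+x\partial_x+u\partial_u$\\[0.5ex]
3&$e^{\delta\arctan t}\sqrt{t^2+1}$&$3(t^2+1)\partial_t+(3t+\delta)x\partial_x+((\delta-3t)u+3x)\partial_u$\\[0.5ex]
4&$1$&$\partial_t,\quad 3t\partial_t+x\partial_x-2u\partial_u,\quad R_j\partial_u\ (j\geq2)$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
\end{tabular}

The constants satisfy $n\geq1/2$, $n\neq1$ and $\delta\geq0$.
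\end{table}

\section{Conclusion}

A nonlinear equation~(\ref{main}) can have a non-Lie symmetry only if its order is odd and its nonlinearity involves $u_{r-2}$. The proof requires no homogeneity, polynomiality or autonomy, because the leading terms of the determining equation do not contain derivatives of the coefficients. In order three, one non-Lie symmetry already gives local equivalence to a classical integrable equation. Consequently, up to local point equivalence, the KdV equation is the only general Burgers--KdV equation of order at least three that has higher symmetries.

Equations~(\ref{main}) of odd order $r\geq5$ whose nonlinearity involves $u_{r-2}$ are not classified here. They include the Sawada--Kotera and Kaup--Kupershmidt hierarchies.

\end{document}
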